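\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\G}{\mathcal G}
\renewcommand{\P}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ad}{ad}

\title{$n$-quasi-isotopy: Brunnian braids and twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Melikhov and Mikhailov lists Cochran and Milnor invariants that
are preserved by $k$-quasi-isotopy but are not determined by a certain quotient
$\G_k$ of the link group with its peripheral structure. Their proof identifies
$\G_k$ with the quotient $\G_k^-$ in which the normal closure of each meridian
has class $\le k+1$. We give a short proof of the theorem for $\G_k^-$, for the
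whole list and including invariance, from two local moves and cyclic symmetry.
We also show that the two quotients differ, and that the theorem is false for
$\G_k$ as originally defined: $\G_3$ with its peripheral structure determines
$\bar\mu(11121112)$, and $\G_5$ likewise determines $\beta^4$. Finally, we
shorten the proof of their theorem on groups generated by two $3$-Engel elements.
\end{abstract}

\maketitle

\section{Introduction}

Fix $k\ge1$. Let $f$ be a PL map of $d$ circles into $S^3$ whose only
singularity is a double point of one component. It is a
\emph{$k$-quasi-embedding} if there are polyhedra $P_0\subset\dots\subset P_k$
missing the other components, $P_0$ being the double point, and arcs
$J_0\subset\dots\subset J_{k-1}$ in the singular circle, such that for each
$j<k$ we have $f^{-1}(P_j)\subset J_j$, and $P_j\cup f(J_j)$ is contained and
null-homotopic in $P_{j+1}$. Crossing changes through such maps, together with
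ambient isotopy, generate \emph{$k$-quasi-isotopy} of links \cite{MR1}.

For an element $m$ of a group $G$ put $\gen m_0=G$, and let $\gen m_{j+1}$ be
the normal closure of $m$ in $\gen m_j$.\footnote{We write $h^g=g^{-1}hg$ and
$[g,h]=g^{-1}h^{-1}gh$. Longer commutators are left-normed, and
$\gamma_1\supset\gamma_2\supset\dots$ is the lower central series.}
As in \cite{MM}, let $\pi(L)$ be the group of a link $L$, and set
$\G_k(L)=\pi(L)/\mu_k$, where
\[
\mu_k=\big\langle[m,m^g]\mid m\text{ a meridian},\ g\in\gen m_k\big\rangle .
\]
The peripheral structure $\P_k$ consists of the pairs $(m_i,N_k(m_i)\,l_i)$,
each taken up to conjugation. Here $m_i,l_i\in\G_k(L)$ are a meridian and the
corresponding longitude of the $i$th component, and
$N_k(m)=\gen{[g^{-1},g^m]\mid g\in\gen m_k}$. An invariant \emph{can be
extracted} from $(\G_k,\P_k)$ if it agrees on any two links whose pairs are
isomorphic.

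Let $A_i$ be the normal closure of $m_i$ in $\pi(L)$, and put
\[
\G_k^-(L)=\pi(L)/\rho_k,\qquad \rho_k=(\gamma_{k+2}A_1)\cdots(\gamma_{k+2}A_d).
\]
This is the $(k+1)$-reduced group of \cite{AMY}. By Lemma~\ref{depth} it is a
quotient of $\G_k(L)$ in which $N_k(m_i)$ dies. So the image $\P_k^-$ of $\P_k$
consists of the pairs $(m_i,l_i)$.

The main theorem of Melikhov and Mikhailov \cite[Theorem 1.2]{MM} is the
statement below, with $(\G_k,\P_k)$ written throughout. They assert that
$\mu_k=\rho_k$ \cite[Theorem 2.7]{MM}, and their proof rests on this
description of $\G_k$. As in their proof, a $\bar\mu$-invariant is called
\emph{nonzero} if it is nonzero on some link whose shorter
$\bar\mu$-invariants all vanish.

\begin{theorem}\label{main}
a) For $k\ge1$, the generalized Sato--Levine invariant is preserved by
$k$-quasi-isotopy. It cannot be extracted from $(\G_k,\P_k)$, nor therefore
from $(\G_k^-,\P_k^-)$.

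b) For $k\ge3$ and $[k/2]+2\le j\le k$, Cochran's invariants $\beta^j_\pm$ are
preserved by $k$-quasi-isotopy and cannot be extracted from $(\G_k^-,\P_k^-)$.

c) For $k\ge3$, the same holds for every nonzero $\bar\mu$-invariant of
$2$-component links that has length $\le2k+3$ and in which some index occurs at
least $k+3$ times.
\end{theorem}

The equality $\mu_k=\rho_k$ is false, however, and the minus signs in (b) and
(c) cannot be dropped. In a multi-index, $1^a$ will mean $a$ consecutive ones.

\begin{theorem}\label{false}
a) For odd $k\ge3$, the invariant $\bar\mu(1^321^k2)$ satisfies the hypotheses
of \ref{main}c, but can be extracted from $(\G_k,\P_k)$.

b) For odd $k\ge5$, the invariants $\beta_\pm^{[k/2]+2}$ can be extracted from
$(\G_k,\P_k)$.
\end{theorem}

Thus we prove part (a) and all the invariance assertions of
\cite[Theorem 1.2]{MM} as printed. Its two remaining assertions are false as
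printed, and we prove them with $\G_k$ read as in \cite[Theorem 2.7]{MM}. We do
not determine exactly which of the listed invariants can be extracted from the
finer pair $(\G_k,\P_k)$; in particular, we leave this open for $\beta^k$.

The argument in \cite{MM} describes $\mu_k$ by basic commutators and finds all
relations among the commutator numbers of the longitudes. It then uses Orr's
realization theorem and Krushkal's additivity theorem to cancel unwanted
invariants, one length at a time. Invariance is quoted from Melikhov and
Repov\v s, who obtain it from $(k+1)$-cobordism and from link homotopies of
parallel copies \cite[\S3]{MR2}; for $\beta^j$ there is also a proof via the
Conway polynomial \cite{Me}. None of this is needed here. The required link is
the unlink with one Brunnian braid inserted, and invariance is a substitution
in the Magnus expansion. The proof of Theorem~\ref{main} uses only \S2.

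Our links are a braid version of Cochran's band sums of iterated Bing doubles
\cite[\S7]{Co2}. Fleming and Yasuhara \cite{FY} used those for a closely related
purpose, to show that invariants with many repeated indices change under self
$C_k$-moves. Lemma~\ref{twist} is a counterpart for links, with indeterminacy
allowed, of results of Cochran, Gerges and Orr on surgery and Massey products
\cite[\S6]{CGO}. Lemma~\ref{crossing} is the geometric fact behind
\cite[Theorem 3.2]{MR1}. The argument for (a) is essentially that of
\cite{MR1} and \cite[Example 1.3]{MM}.

\begin{proof}[Proof of \ref{main}]
Invariance in (b) and (c) is Theorem~\ref{inv}. The rest of (c) is a case of
Theorem~\ref{real}. The rest of (b) follows from Example~\ref{ex}, since
$2j\ge k+3$.

Consider (a). Under a self-crossing change the invariant jumps by
$\pm r(\lk-r)$, where $r$ is the linking number of either lobe with the other
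component \cite{KL}. For a $k$-quasi-embedding one lobe is null-homotopic in
$P_1$, so the jump is zero. On the other hand, a crossing change with $r=2$
turns the Hopf link into a link with $\lk=1$ and a different value of the
invariant. It remains to see that all links with $\lk=1$ have the same pair.

In $\G_k$ each meridian $m$ is central in $\gen m_{k+1}$. So $\G_k$ is generated
by finitely many subnormal cyclic subgroups, and is nilpotent by Baer's theorem
\cite[\S12.2]{Rob}. Hence it is generated by $m_1$ and $m_2$. Since $m_1$
commutes with $l_1\in m_2\gamma_2$, we get $\gamma_2=\gamma_3$, and so
$\gamma_2=1$. Thus $\G_k=\Z^2$, with $l_1=m_2$ and $l_2=m_1$.
\end{proof}

\section{The group $\G_k^-(L)$ and two local moves}

We begin with the standard facts to be used. Let $F$ be the free group on
$m_1,\dots,m_d$, and let $M\colon m_i\mapsto1+x_i$ be the Magnus expansion. For
$J=j_1\dots j_r$, let $(g,J)$ be the coefficient of $x_{j_1}\cdots x_{j_r}$ in
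$M(g)$. By Magnus' theorem, $g\in\gamma_rF$ iff $M(g)-1$ has no terms of degree
$<r$. The group $\gamma_rF/\gamma_{r+1}F$ is generated by commutators of weight
$r$ in the $m_i$. The degree $r$ part of $M$ is additive on this group, and for
such a commutator it involves only rearrangements of the entries
\cite[Chapter 5]{MKS}.

Fix $q$ much larger than all lengths considered. A choice of meridians gives an
epimorphism $F\to\pi(L)/\gamma_q$. Represent the longitudes by any words
$l_i\in F$. The kernel $K$ is then normally generated by $\gamma_qF$ and the
$[m_i,l_i]$. Put $\mu(Ji)=(l_i,J)$, and let $\Delta(I)$ be the ideal generated
by the $\mu(I')$ for all proper subsequences $I'$ of $I$ of length $\ge2$.
Both $\Delta(I)$ and $\bar\mu(I)=\mu(I)\bmod\Delta(I)$ are independent of the
choices, and are unchanged by rotating $I$ (\emph{cyclic symmetry})
\cite[Theorems 4--6]{Mi}.

Let $L=K_1\cup K_2$ have $\lk=0$. Write $\beta^j$ for $\beta_+^j$; one gets
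$\beta_-^j$ by interchanging the components. The Kojima--Yamasaki function
$\eta(t)$ is the equivariant linking number of $K_2$ with its longitude in the
infinite cyclic cover of $S^3\setminus K_1$. With suitable sign conventions,
Cochran's theorem \cite[Theorem 7.1]{Co1} says that
$\eta(t)=\sum_{j\ge1}\beta^j\,(1-t)^j(1-t^{-1})^j$. Hence, in degrees $<q-1$,
\begin{equation}\label{eta}
\sum_a\mu(1^a22)\,x^a=\eta(1+x)=\sum_{j\ge1}\beta^j\Big(\frac{-x^2}{1+x}\Big)^j .
\end{equation}
To see the first equality, put $t=1+x$. For $g\in\pi(L)$ with $\lk(g,K_1)=e$,
let $\psi(g)$ be the equivariant linking number of $gm_1^{-e}$ with $K_2$,
normalized by $\psi(m_2)=1$. It lies in $\Z[[x]]$, where the Alexander polynomial
of $K_1$ is a unit. The map
$g\mapsto\left(\begin{smallmatrix}t^e&\psi(g)\\0&1\end{smallmatrix}\right)$ is a
homomorphism, obtained on $F$ from $M$ by substituting
$x_1=\left(\begin{smallmatrix}x&0\\0&0\end{smallmatrix}\right)$ and
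$x_2=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Now evaluate it
on $l_2$.

By \eqref{eta}, the integers $\mu(1^a22)$ with $a\le2j$ determine
$\beta^1,\dots,\beta^j$. If those with $a<2j$ vanish, then
$\beta^j=\pm\mu(1^{2j}22)$.

\begin{lemma}\label{depth}
Let $A$ be the normal closure of $m$ in $G$, and let $g\in\gen m_j$, $j\ge1$.
Then $g\in\gen m\gamma_jA$ and $[m,g]\in\gamma_{j+1}A\subset\gamma_{j+2}G$.
Consequently $\mu_k\subset\rho_k$, and $N_k(m_i)\subset\gamma_{2k+1}A_i$ in
$\G_k$.
\end{lemma}

\begin{proof}
If $g\in\gen m\gamma_jA$, then $[m,g]\in\gamma_{j+1}A$, so
$m^g\in\gen m\gamma_{j+1}A$. This is the step of an induction on $j$. Next,
$A\subset\gen m\gamma_2G$ gives $\gamma_2A\subset\gamma_3G$, whence
$\gamma_{j+1}A\subset\gamma_{j+2}G$. The case $j=k+1$ shows that
$\mu_k\subset\rho_k$. Finally, let $m$ be a meridian in $\G_k$ and
$g\in\gen m_k$. Write $g^{-1}=m^eh$ with $h\in\gamma_kA$. The element
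$c=[g,m]\in\gen m_{k+1}$ commutes with $m$, so
$[g^{-1},g^m]=[g^{-1},c]=[h,c]\in\gamma_{2k+1}A$.
\end{proof}

\subsection*{Inserting a Brunnian braid}
The next theorem is \cite[Theorem 2.12c]{MM} for $\G_k^-$. It holds for any
number of components.

\begin{theorem}\label{real}
Let $\bar\mu(I)$ be nonzero, $I=i_1\dots i_n$. Suppose that, whichever entry of
$I$ is deleted, some index still occurs at least $k+2$ times. Then there is a
link with $\bar\mu(I)\ne0$ whose pair $(\G_k^-,\P_k^-)$ is that of the unlink.
\end{theorem}

\begin{lemma}\label{brun}
Let $y_1,\dots,y_r$ be part of a basis of a free group, with normal closure $B$.
If $\lambda$ becomes trivial whenever one of $y_1,\dots,y_r$ is set equal to $1$,
then $\lambda\in\gamma_rB$.
\end{lemma}

\begin{proof}
Clearly $\lambda\in B$. The group $B$ is free on the elements $y_s^g$, where $g$
runs over the subgroup generated by the rest of the basis. Expand $\lambda$ by
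Magnus in these free generators. By hypothesis every nonconstant monomial
involves some $y_s^g$ for each $s$, so it has degree $\ge r$.
\end{proof}

\begin{proof}[Proof of \ref{real}]
Let $W$ be a product of powers of commutators of weight $n-1$, each containing
each of the letters $y_1,\dots,y_{n-1}$ once. Let $\sigma$ be the pure braid whose
first $n-1$ strands are vertical and whose last strand winds around them along
$W$. Deleting any strand makes $\sigma$ trivial. So the longitude $\lambda_j$ of
the $j$th strand, a word in the bottom meridians $y_1,\dots,y_n$, dies when any
$y_s$ with $s\ne j$ is set equal to $1$. In particular $\lambda_j\in\gamma_{n-1}$,
and each monomial of degree $n-1$ in its expansion involves every $s\ne j$
exactly once. Setting $y_n=1$ turns $\lambda_n$ into $W$.

Draw the unlink $O$ so that $n$ parallel strands run upward through a box, the
$j$th of them belonging to component $i_j$. Let $L_W$ be the result of putting
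$\sigma$ in the box. Let $\Gamma$ be the group given by the Wirtinger generators
and relations outside the box, and let $y_j,y_j'\in\Gamma$ be the arcs entering
and leaving the box. Then
\[
\pi(O)=\Gamma/(y_j'=y_j),\qquad \pi(L_W)=\Gamma/(y_j'=y_j^{\lambda_j}).
\]
The $i$th longitude of $L_W$ is obtained from that of $O$ by inserting the
$\lambda_j$ with $i_j=i$. We compare the two presentations in two quotients.

\emph{Modulo $\rho_k$.} In $\Gamma$, let $A_i$ be the normal closure of all arcs
of component $i$. For each $j$, some $k+2$ strands other than the $j$th belong to
a single component $i$. By Lemma~\ref{brun}, $\lambda_j\in\gamma_{k+2}A_i$. Thus
all the $\lambda_j$ vanish, and $L_W$ and $O$ have the same $(\G_k^-,\P_k^-)$.

\emph{Modulo $\gamma_n$.} Now the $\lambda_j$ are central, so both groups become
$F/\gamma_n$. Conjugating the arguments of $\lambda_j\in\gamma_{n-1}$ does not
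change its value there. Therefore
\[
l_i=\prod_{j\colon i_j=i}\lambda_j(m_{i_1},\dots,m_{i_n}).
\]
So the invariants of $L_W$ of length $<n$ vanish. If $J=j_1\dots j_n$ is a
rearrangement of $I$, then $\mu_{L_W}(J)$ is the sum of the
$\mu_\sigma(s_1\dots s_n)$ over all orderings $s_1,\dots,s_n$ of the strands with
$i_{s_p}=j_p$ for all $p$. Use cyclic symmetry for the closure of $\sigma$ to move
strand $n$ to the end, and group the terms by its original position $p$. With
$\overline W=W(m_{i_1},\dots,m_{i_{n-1}})$, this gives
\begin{equation}\label{sum}
\mu_{L_W}(J)=\sum_{p\colon j_p=i_n}
\big(\overline W,\ j_{p+1}\dots j_n\,j_1\dots j_{p-1}\big).
\end{equation}

It remains to choose $W$. Let $L$ have $\mu_L(I)\ne0$ and no nonvanishing shorter
invariants. Modulo $\gamma_n$, its longitude $l_{i_n}$ is a product of powers of
commutators of weight $n-1$. Keep only those whose entries are
$m_{i_1},\dots,m_{i_{n-1}}$ in some order. Their product is $\overline W$ for some
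$W$ as above. For $J=I$, every summand in \eqref{sum} equals $\mu_L(I)$, by cyclic
symmetry for $L$. So $\mu_{L_W}(I)$ is a positive multiple of $\mu_L(I)$.
\end{proof}

\begin{example}\label{ex}
Let $I=1^{2j}22$ with $2j\ge k+3$, and take $\overline W=[m_2,m_1,\dots,m_1]$. The
leading term of $M(\overline W)-1$ is
$\sum_a(-1)^a\binom{2j}a x_1^ax_2x_1^{2j-a}$, so \eqref{sum} gives
\[
\mu_{L_W}(1^a21^{2j-a}2)=2(-1)^a\binom{2j}a .
\]
Thus $\beta^j(L_W)=\pm2$, while $L_W$ has the same $(\G_k^-,\P_k^-)$ as the unlink.
\end{example}

\subsection*{Twisting along an unknot}

\begin{theorem}[\cite{MR2}]\label{inv}
The $\bar\mu$-invariants of length $\le2k+3$ and the invariants $\beta_\pm^j$ with
$j\le k$ are preserved by $k$-quasi-isotopy.
\end{theorem}

This follows from \eqref{eta} and the next two lemmas, with $n=k+2$.

\begin{lemma}\label{crossing}
A crossing change of $L$ through a $k$-quasi-embedding is a $\pm1$ surgery on an
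unknot $C$ that represents an element of $\gamma_{k+2}\pi(L)$.
\end{lemma}

\begin{proof}
Take for $C$ the small circle around the two strands that has linking number zero
with $L$. Let $U_0\subset\dots\subset U_{k-1}$ be thin regular neighborhoods of
the polyhedra $P_j\cup f(J_j)$, and let $U_k$ be the complement of the
nonsingular components. We may assume that $C$ and the crossing change lie in
$U_0$. Each $U_j\cap L$ is connected, and each inclusion $U_j\subset U_{j+1}$ is
null-homotopic.

Let $H_j$ be the image of $\pi_1(U_j\setminus L)$ in $\pi(L)$, with base point near
the crossing, and let $m\in H_0$ be a meridian of one of the two strands. The
kernel of $\pi_1(U_{j+1}\setminus L)\to\pi_1(U_{j+1})$ is normally generated by
$m$. So $H_j$ lies in the normal closure of $m$ in $H_{j+1}$, and therefore
$H_0\subset\gen m_k$. As $U_0\cap L$ is connected, $C$ represents $m^{-1}m^g$ for
some $g\in H_0$. Apply Lemma~\ref{depth}.
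\end{proof}

\begin{lemma}\label{twist}
Let $L'$ be obtained from $L$ by $\pm1$ surgery on an unknot $C$ that represents
an element of $\gamma_n\pi(L)$, $n\ge2$. Then $\bar\mu_{L'}(I)=\bar\mu_L(I)$ for
$|I|<2n$. If $L$ has two components and $\lk=0$, the integers $\mu(1^a22)$ with
$a+2<2n$ agree as well.
\end{lemma}

\begin{proof}
Give $C$ the index $0$, and let $\mu$ and $\Delta$ refer to $L\cup C$. Choose the
word $l_0$ in $\gamma_nA_0$, where $A_0$ is the normal closure of $m_0$. Setting
$m_0=1$ in $l_1,\dots,l_d$ gives words for the longitudes of $L$.

Let $J$ have length $\le n$ and contain $0$ exactly once, and let $J^\circ$ be $J$
with $0$ deleted. We claim that
\begin{equation}\label{claim}
\mu(J)\text{ lies in the ideal generated by the }\mu_L(J'),\quad
J'\text{ a subsequence of }J^\circ .
\end{equation}
Indeed, rotating $0$ to the end of $J$ gives a coefficient of $M(l_0)$ of degree
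$<n$ not involving $x_0$, and this is zero. So $\mu(J)\in\Delta(J)$, and
\eqref{claim} follows by induction on $|J|$.

The group $\pi=\pi(L')$ is $\pi(L\cup C)$ with the relation $m_0=l_0^{\pm1}$ added.
As $l_0$ has exponent sum zero in $m_0$, we have $A_0\subset\gamma_n[A_0,\pi]$ in
$\pi$. Iterating gives $A_0\subset\gamma_n\pi$. So $m_0$ is represented by a word
$\tau\in\gamma_nF$ in $m_1,\dots,m_d$, and setting $m_0=\tau$ in $l_1,\dots,l_d$
gives words for the longitudes of $L'$.

Substitute $x_0=M(\tau)-1$ in $M(l_i)$. Monomials containing $x_0$ more than once
contribute only in degrees $\ge2n$. Hence for $|I|<2n$,
\[
\mu_{L'}(I)-\mu_L(I)=\sum_B(\tau,B)\,\mu(I_B).
\]
Here $B$ runs over the blocks of at least $n$ consecutive entries of $I$ that avoid
the last entry, and $I_B$ is $I$ with $B$ replaced by $0$. Since $|I_B|\le n$, the
sum lies in $\Delta_L(I)$ by \eqref{claim}. Induction on $|I|$ now gives
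$\Delta_{L'}(I)=\Delta_L(I)$ and the first assertion.

Let $I=1^a22$ and $\lk=0$. A block of ones has $(\tau,B)=0$, since
$\tau\in\gamma_2F$. For any other block, $I_B^\circ$ has the form $1^c2$. All
subsequences of this have $\mu_L=0$, so the sum vanishes by \eqref{claim}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The difference between $\G_k(L)$ and $\G_k^-(L)$}

Call a monomial, or its multi-index, \emph{light} if it has degree $\le k+1$ in
every variable. Call it \emph{visible} if it is light or has the form
\[
x_1^ax_2x_1^bx_2x_1^c,\qquad a,c\ge1,\quad b\ge2,\quad a+b+c=k+2,
\]
which is possible only for $k\ge2$. Both classes are closed under taking blocks of
consecutive letters. So the series with no light monomials form an ideal
$\mathfrak a^-$, and those with no visible monomials form an ideal $\mathfrak a$.

Regard $F$ as the group of the unlink. For $g\in\gamma_rA_i$, all terms of $M(g)-1$
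have degree $\ge r$ in $x_i$. Hence $M(\rho_k)\subset1+\mathfrak a^-$ and
$M(\gamma_{2k+1}A_i)\subset1+\mathfrak a$.

\begin{lemma}\label{vis}
$M(\mu_k)\subset1+\mathfrak a$.
\end{lemma}

\begin{proof}
Let $m=m_i$, $x=x_i$ and $\ad V=xV-Vx$. Write $O(r)$ for terms of degree $\ge r$ in
$x$. We claim that each $g\in\gen m_j$, $j\ge1$, satisfies
\[
M(g)=(1+x)^e+\ad^{j-1}V+O(j+1)
\]
for some $e\in\Z$ and some $V$ homogeneous of degree $1$ in $x$. This is clear for
$j=1$. If it holds for $g$, then
\[
M(m^g)=1+x+M(g)^{-1}\ad M(g)=1+x+\ad^jV+O(j+2).
\]
Series of the claimed form make up a group, so the claim follows for $j+1$.

For $g\in\gen m_{k+1}$ we obtain $M([m,g])=1+\ad^{k+1}V+O(k+3)$. A monomial of
$\ad^{k+1}V$ has degree $k+2$ in $x$, and at most one of its letters $x$ stands
between letters other than $x$. So it is not visible. These elements $[m,g]$
normally generate $\mu_k$.
\end{proof}

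\begin{remark}
Let $k=3$. The commutator $[m_2,m_1,m_1,m_1,m_2,m_1,m_1]$ lies in $\rho_3$. Its
expansion has coefficient $-4$ at the visible monomial $x_1x_2x_1^3x_2x_1$, so it is
not in $\mu_3$. This contradicts Lemma 2.4 and Theorem 2.7 of \cite{MM}. The proof of
that lemma needs $\gen m_j$ to be closed under commutators with arbitrary elements,
which can fail for $j\ge2$.
\end{remark}

Suppose that an isomorphism $\G_k(L')\to\G_k(L)$ takes the $i$th peripheral pair of
$L'$ to the conjugate by $g_i$ of that of $L$. Represent $g_i$ by a word in $F$. The
group $\G_k(L)/\gamma_q$ is $F/\mu_kK$. So Lemmas \ref{depth} and \ref{vis} give
$\kappa_i\in K$ with
\begin{equation}\label{compare}
M\big(l_i'(m_1^{g_1},\dots,m_d^{g_d})\big)\equiv M(l_i^{g_i}\kappa_i)\pmod{\mathfrak a}.
\end{equation}
We are free to choose the meridians of $L$ so that $g_i=1$, and then its longitude
words so that $\kappa_i=1$. With these choices,
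\begin{equation}\label{agree}
\mu_{L'}(Ji)=\mu_L(Ji)\quad\text{for all visible }J .
\end{equation}
An isomorphism of the pairs $(\G_k^-,\P_k^-)$ gives the same for all light $J$. We can
now also recover \cite[Theorem 2.12a,b]{MM}, the second part for $\G_k^-$.

\begin{theorem}\label{extract}
a) If deleting some entry makes $I$ light, then $\bar\mu(I)$ can be extracted from
$(\G_k^-,\P_k^-)$, hence from $(\G_k,\P_k)$.

b) All these invariants of $L$ vanish iff its pair $(\G_k^-,\P_k^-)$ is that of the
unlink.
\end{theorem}

\begin{proof}
These multi-indices are closed under taking subsequences, and each is a rotation of
some $Ji$ with $J$ light. So (a) follows from \eqref{agree} by induction on length. It
implies the `if' part of (b).

Conversely, let the invariants vanish, so that $M(l_i)\in1+\mathfrak a^-$. We argue as
in \cite[\S2]{AMY}. If $l_i\in\rho_k\gamma_r$, write it modulo $\rho_k\gamma_{r+1}$ as a
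product of powers of commutators of weight $r$. Those with $k+2$ equal entries lie in
$\rho_k$ and can be dropped. The degree $r$ part of the expansion of the remaining
product consists of light monomials, so it vanishes. Thus $l_i\in\rho_k\gamma_{r+1}$.
By Fitting's theorem $\gamma_{d(k+1)+1}\subset\rho_k$, both in $F$ and in $\pi(L)$.
Hence $l_i\in\rho_k$ and $\G_k^-(L)=F/\rho_kK=F/\rho_k$.
\end{proof}

\begin{proof}[Proof of \ref{false}a]
The invariant has $k+3$ entries $1$ and length $k+5\le2k+3$. It is nonzero by
Example~\ref{ex} with $2j=k+3$. A proper subsequence of $1^321^k2$ either falls under
Theorem~\ref{extract}a or contains at most one $2$, in which case its invariant depends
only on the linking number. So $\Delta(1^321^k2)$ can be extracted from $(\G_k,\P_k)$.
Finally, $1^321^k2$ is a rotation of $J1$, where $J=121^k21$ is visible. Apply
\eqref{agree}.
\end{proof}

\begin{proof}[Proof of \ref{false}b]
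Put $j=[k/2]+2$, so that $2j=k+3$. Let $L$ and $L'$ have $\lk=0$ and isomorphic pairs.
By \eqref{agree} and \eqref{eta}, their $\beta^i$ agree for $i<j$. Suppose that their
$\beta^j$ differ by $\delta\ne0$.

Present each link as the closure of a string link, and use the bottom meridians. Then
$m_1^{l_1}m_2^{l_2}=m_1m_2$ in $F/\gamma_q$ \cite{HL}, and similarly for $L'$. Write
$x=x_1$, $y=x_2$. We discard terms of degree $\ge3$ in $y$ or of total degree $\ge q-1$,
and encode $x^ayx^b$ as $u^av^b$ and $x^ayx^byx^c$ as $u^av^bw^c$.

The word $l_2$ is a product of conjugates of $m_2^{\pm1}$ by powers of $m_1$. So the part
$E(u,v)$ of $M(l_2)$ that is linear in $y$ is a function of $(1+u)/(1+v)$. Setting $v=0$
and using \eqref{eta} shows that this function is $\eta$. Therefore
\[
M(m_2^{l_2})=1+y+R,\qquad
R=\eta\Big(\frac{1+v}{1+w}\Big)-\eta\Big(\frac{1+u}{1+v}\Big).
\]
If $\beta^r$ is the first nonzero Cochran invariant of $L$, the lowest part of $R$ is
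$\pm\beta^rR_r$, where $R_r=(v-w)^{2r}-(u-v)^{2r}$.

The string link relation now reads $M(m_1^{l_1})=(1+x)(1-R)$. Comparing terms of degrees
$1$ and $2$ in $y$, we find that $M(l_1)=1+S$, where $S$ is quadratic in $y$ and
$(u-w)S=-(1+u)R$. The same holds for $L'$. Hence $S'-S$ begins in degree $k+2$ in
$u,v,w$, with
\[
\pm\delta\,\frac{R_j}{u-w}=\mp\delta\sum_{a+b+c=k+2}(-1)^b\binom{2j}b u^av^bw^c .
\]
This contains $uv^kw$ and $u^2v^{k-2}w^2$, both of which are visible.

Compose the isomorphism with an inner automorphism so that $g_1=1$. Conjugating further
by a power of $m_1$, which fixes the first peripheral pair, make the exponent sum of
$m_1$ in $g_2$ zero. The left side of \eqref{compare} for $i=1$ is then $1+S'$. The relators
$[m_i,l_i]$ expand to $1\mp R$, and conjugation multiplies $R$ by a power of
$(1+w)/(1+u)$. So \eqref{compare} says that
\[
S'-S\equiv h(u,w)\,R\pmod{\mathfrak a}
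\]
for some power series $h$.

All monomials of degree $\le k+1$ in $u,v,w$ are visible. So $hR$ also begins in degree
$k+2$, and its lowest part $h_0(u,w)R_r$ contains both $uv^kw$ and $u^2v^{k-2}w^2$. As
$R_r$ has degree $2r-1$ in $v$, the first of these forces $2r\ge k+1$, so $\deg h_0\le1$.
But no monomial of $R_r$ contains both $u$ and $w$. Hence no monomial of $h_0R_r$ is
divisible by $u^2w^2$, a contradiction.
\end{proof}

\section{Two $3$-Engel elements}

An element $a$ of a group is \emph{$3$-Engel} if $[g,a,a,a]=1$ for all $g$. The following
is \cite[Theorem 3.9]{MM}, which is independent of the results above. Working
symmetrically in the two generators removes the long commutator computations from its
proof. Abdollahi \cite{Ab} has shown, by a longer argument, that such a group is even
nilpotent of class $\le4$; the first step below is his Lemma 2.1.

\begin{theorem}
If $G$ is generated by two $3$-Engel elements $a,b$, then $\gamma_5G=\gamma_6G$.
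\end{theorem}

\begin{proof}
Let $e=a^g$. Since $[g,a,a]=[e^{-1},a]^a$, the element $[e^{-1},a]$ commutes with $a$. So it
equals its conjugate by $a^{-1}$, which is $[a^{-1},e^{-1}]$. By symmetry $[e^{-1},a^{-1}]$
commutes with $e$. Thus $\gen{a,a^g}$ has class $\le2$, and likewise so does $\gen{b,b^g}$.

The commutator $c=[b,a]$ lies in both $\gen{a,a^b}$ and $\gen{b,b^a}$. Pass to the Lie ring
$\bigoplus\gamma_rG/\gamma_{r+1}G$, writing left-normed brackets as products. There
$caa=cac=cbb=cbc=0$, and the Jacobi identity gives $\xi ba-\xi ab=\xi c$ for every $\xi$. So the
degree $4$ part is spanned by $cab=cba$. The degree $5$ part is therefore spanned by
$caba=caab+cac=0$ and $cbab=cbba-cbc=0$.
\end{proof}

\end{document}
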